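\documentclass[letterpaper,pre,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bra}{\left\langle}
\newcommand{\ket}{\right\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Exactness of the replica method beyond perturbation in the random-field $\phi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The replica method is studied for the $\phi^4$ model on $\Zd$ in a Gaussian random field.
Extracting the constant term in the replica number $n$ at each order of perturbation produces a divergent series.
We prove that this series is Borel summable in the thermodynamic limit, for any dimension and any strength of disorder, and that its sum is the true quenched expectation value.
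With a Mittag-Leffler factor in the Borel integral, the identity holds for every positive coupling constant.
With a mass counterterm, it holds throughout the high-temperature phase of the pure model.
\end{abstract}

\maketitle

\section{Introduction}

The replica method \cite{ea} replaces the average over quenched disorder by a calculation with $n$ copies of the system, followed by the limit $n\to0$.
The calculation is defined only for positive integers $n$, and these values need not determine the limit \cite{hp,t}.
Mukaida and Sakamoto \cite{ms} gave the limit a precise meaning in perturbation theory (see also Ref.~\cite{b-d}).
Each perturbative coefficient of the replicated system is a polynomial in $n$, and they showed that its constant term is the corresponding coefficient of the quenched average.
Their result concerns a finite order. Since the series diverges, it leaves open whether the constant terms determine a quenched average at any nonzero coupling.

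For the pure $\phi^4$ theory, Borel summability closes this gap \cite{ems,mase}.
With disorder, the best studied case is the zero-dimensional model with a Gaussian random mass.
Bray {\it et al.} \cite{bray} and McKane \cite{mck} found that its series is not Borel summable.
\'Alvarez, Mart\'{\i}n-Mayor and Ruiz-Lorenzo \cite{amr} recovered the free energy of the same single-site model by two successive summations.
Borel summability in the disorder parameter is also known for the averaged Green's function of a noninteracting particle in a Gaussian potential \cite{cks}.
We are not aware of such a theorem for an interacting field with Gaussian quenched disorder in infinite volume.

In this paper, we prove one for the random-field $\phi^4$ model, the lattice form of the random-field problem that motivated Ref.~\cite{ms}.
The constant terms form a Borel summable series in every dimension.
An explicit integral of its Borel transform gives the quenched correlation functions at all couplings, and down to the critical temperature of the pure model.

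The difficulty lies in rare strong fields.
For a complex coupling $u$, a large real field $h_x$ induces a magnetization of order $(h_x/u)^{1/3}$.
Its imaginary part acts as a large imaginary field on the neighbors of $x$, so one cannot expect the partition function to stay away from zero.
The main idea is to rotate the random field together with $u$, which keeps the saddle point nearly real but makes the disorder average a complex Gaussian integral.
We then replace this integral by an average over a {\em positive} measure in a complex strip, which avoids any factor growing with the volume.
Positive representations of this kind were developed for the sign problem \cite{sal,sw}.
Strong coupling is reached by a renormalization group flow in the mass, controlled by the correlation inequality of Ding, Song and Sun \cite{dss}.

\section{Expectation value}
\label{sec-ev}

Let $\La$ be a finite subset of $\Zd$, $d\ge1$, and let $\nabla^2$ be the lattice Laplacian with $\phi=0$ outside $\La$. We consider
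\beq
 H[\phi;h]=\frac12\big(\phi,(-\nabla^2+t)\phi\big)+\frac u4\sum_{x\in\La}\phi_x^4-(h,\phi),
 \qquad Z=\int d\phi\,e^{-H[\phi;h]},
 \label{H}
\eeq
where $(h,\phi)=\sum_xh_x\phi_x$.
The $h_x$ are independent centered Gaussian variables with a fixed variance $\De>0$, and $\E$ denotes their average.
Fix monomials $A_1,\dots,A_\nu$ of total degree $p$ in the fields on a finite set $X_0\subset\La$, and put
\beq
 F_\La(t,u)=\E\prod_{j=1}^\nu\bra A_j[\phi]\ket_{H[\phi;h]}.
\eeq
Connected and disconnected correlation functions are linear combinations of such quantities.
We write $\La\to\Zd$ for any sequence of volumes that eventually contains each site.

The susceptibility of the pure model is
$\chi(t,u)=\sup_{\La,x}\sum_{x'}\bra\phi_x\phi_{x'}\ket_{H[\phi;0]}$.
Its high-temperature phase $\cD$ is the interior of $\{(t,u):u>0,\ \chi(t,u)<\infty\}$.
By the second Griffiths inequality, $\chi$ is nonincreasing in $t$ and in $u$, and $\chi\le1/t$ for $t>0$.
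Thus $\cD$ contains the quadrant $t>0$, $u>0$.

To set up perturbation theory, put $t=t_0-bu$, where $t_0>0$ and the real number $b$ is an optional counterterm.
The replica Hamiltonian is
${\cal H}=\sum_{\alpha=1}^nH[\phi_\alpha;0]-\frac\De2\sum_x(\sum_\alpha\phi_{\alpha x})^2$.
For $n\ge\nu$,
\beq
 \Big\langle\prod_{j=1}^\nu A_j[\phi_j]\Big\rangle_{\cal H}
 =\frac{\E\big(e^{nW}\prod_j\bra A_j\ket_H\big)}{\E\,e^{nW}}
 \sim\sum_{k,l}c^\La_{kl}(n)\,u^k\De^l,
 \label{rep}
\eeq
where $W=\log(Z/Z|_{u=0,h=0})$.
We recall the argument of Ref.~\cite{ms}.
The expansion of $W$ in $u$ and $h$ has no constant term, so $c^\La_{kl}(n)$ is a polynomial in $n$.
If ${\cal P}_0$ extracts the constant term of a polynomial, then
\beq
 a_k^\La\equiv\sum_l\De^l\,{\cal P}_0\,c^\La_{kl}(n)
\eeq
is the coefficient of $u^k$ in $F_\La(t_0-bu,u)$.
This expansion is asymptotic as $u\downarrow0$ at fixed $\La$, because the thermal moments are bounded by polynomials in $h$ uniformly for small $u\ge0$.

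The number $a_k^\La$ is a finite sum of Feynman graphs without vacuum components.
Their lines are $G_\La=(-\nabla^2+t_0)^{-1}$ and $\De G_\La^2$.
The kernel $G_\La\ge0$ converges to the exponentially decaying propagator on $\Zd$ and is dominated by it.
Hence $a_k=\lim_{\La\to\Zd}a_k^\La$ exists, and we define
\beq
 B(\tau)=\sum_{k=0}^\infty\frac{a_k}{k!}\,\tau^k .
\eeq

\medskip\noindent{\bf Theorem.}
{\em Let $d\ge1$, $\De>0$, $t_0>0$ and $b\in{\mathbb R}$.

(a) The limit $F=\lim_{\La\to\Zd}F_\La$ exists and is real analytic on $\cD$.

(b) The series $B(\tau)$ converges near the origin and continues analytically along $[0,\infty)$ with at most exponential growth. For all sufficiently small $u>0$,
\beq
 F(t_0-bu,u)=\frac1u\int_0^\infty e^{-\tau/u}B(\tau)\,d\tau .
 \label{borel}
\eeq

(c) If $(t_0-bu',u')\in\cD$ for all $0<u'\le u$, then
\beq
 F(t_0-bu,u)=\lim_{\ep\downarrow0}\frac1u\int_0^\infty
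 \frac{e^{-\tau/u}B(\tau)}{\Gamma(1+\ep\tau)}\,d\tau .
 \label{ml}
\eeq
For $b=0$ this holds for every $u>0$. Every point of $\cD$ is covered by some choice of $t_0$ and $b$.}
\medskip

Part (b) is proved in this section and the next, and parts (a) and (c) in Sec.~\ref{sec-rg}.

We begin with the thermal expectation value. Rescale $\phi=(t_0/u)^{1/2}y$ and $h=(t_0^3/u)^{1/2}s$, and put
\beq
 T=u/t_0^2,\qquad w=\De u/t_0^3,\qquad \beta=bt_0,\qquad K=1-\nabla^2/t_0 .
\eeq
Then
\beq
 H=\frac1T\Big[\frac12(y,Ky)+\frac14\sum_xy_x^4-(s,y)\Big]-\frac\beta2(y,y),
 \label{Hy}
\eeq
and
\beq
 F_\La(t_0-bu,u)=(t_0/u)^{p/2}\,\E_w\,g(T,\cdot),\qquad g(T,s)\equiv\prod_j\bra A_j[y]\ket_H .
 \label{Fg}
\eeq
Here $\E_w$ is the integral over real $s$ with the weight $\prod_x(2\pi w)^{-1/2}e^{-s_x^2/2w}$.
We use (\ref{Fg}) to continue $F_\La$ to $\re u>0$.
For this purpose $g$ must be controlled on a polystrip
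$$
 \Sigma_\de=\{s\in{\mathbb C}^\La:\|\im s\|_\infty<\de\}.
$$
In this section, constants depend only on $d$, the $A_j$, and upper bounds on $1/t_0$ and $|\beta|$. The value of $C$ may change from line to line.

\medskip\noindent{\it Saddle point.}
For a diagonal matrix $D\ge0$, the maximum principle gives
\beq
 0\le(K+D)^{-1}_{xx'}\le K^{-1}_{xx'},\qquad
 \|(K+D)^{-1}f\|_\infty\le\max_x\frac{|f_x|}{1+D_x}.
 \label{max}
\eeq
In particular, the row sums of $K^{-1}$ are at most one.
By convexity, $Ka^0+(a^0)^3=\re s$ has a unique real solution.
Taking $D=(a^0)^2$ in (\ref{max}) gives $|a^0|\le K^{-1}|\re s|$ componentwise.
With $a=a^0+z$, the equation $Ka+a^3=s$ becomes
$$
 z=\big(K+3(a^0)^2\big)^{-1}\big(i\,\im s-3a^0z^2-z^3\big).
$$
Since $3|a_x^0|\le1+3(a_x^0)^2$, the right-hand side is a contraction of the ball $\|z\|_\infty\le2\de$ when $s\in\Sigma_\de$ and $\de\le1/10$.
The solution $a(s)$ is continuous, and the contraction bound shows that $K+3a^2$ is invertible. Thus $a(s)$ is holomorphic.
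On $X_0$ it is bounded by
\beq
 \omega(s)\equiv1+\sum_{x\in X_0}\big(K^{-1}|\re s|\big)_x .
\eeq

Write $T=\rho^2e^{i\theta}$ with $\rho>0$ and $|\theta|<\pi/2$. We integrate along
\beq
 y_x=a_x+\rho\,e^{i\theta/3}\xi_x/\kappa_x,\qquad
 \kappa_x=\big(1+3(a_x^0)^2\big)^{1/2},\qquad \xi_x\in{\mathbb R}.
\eeq
The translation and the rotation are allowed because the leading quartic coefficient keeps a positive real part.
Up to a constant, (\ref{Hy}) becomes $\frac12(\xi,Q\xi)+\sum_xV_x(\xi_x)$, where
\begin{align}
 Q&=e^{-i\theta/3}\kappa^{-1}(K+3a^2)\kappa^{-1},\\
 V_x(\xi)&=\rho\Big(\frac{a_x\xi^3}{\kappa_x^3}-\beta e^{i\theta/3}\frac{a_x\xi}{\kappa_x}\Big)
 +\rho^2\Big(e^{i\theta/3}\frac{\xi^4}{4\kappa_x^4}-\beta e^{2i\theta/3}\frac{\xi^2}{2\kappa_x^2}\Big).
 \label{V}
\end{align}
The coefficients in the parentheses are bounded uniformly in $s$ and $\La$, and so is the operator norm, $\|Q\|\le M$.

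Put $\gamma=\cos(\theta/3)\ge\sqrt3/2$ and $D_x=2(\re a_x)^2/(\gamma\kappa_x^2)$.
Completing the square shows that the cubic and quartic terms of $V_x$ together have real part at least $-D_x\xi^2/2$.
If $a=a^0$, then as quadratic forms
$$
 \re Q-D=\kappa^{-1}\big[\gamma K+(3\gamma-2/\gamma)(a^0)^2\big]\kappa^{-1}\ge\frac1{6\sqrt3}.
$$
Replacing $a^0$ by $a$ changes this matrix by $O(\de)$.
We can therefore fix $\de$ and $\rho_1\le1$ so small that, with $c=1/48$,
\beq
 \re Q\ge D+4c,\qquad \re V_x(\xi)\ge-\tfrac12(D_x+c)\xi^2-1\quad(0\le\rho\le\rho_1).
 \label{stab}
\eeq

\medskip\noindent{\it Cluster expansion.}
Let $\bra\cdot\ket_0$ be the normalized Gaussian integral with covariance $R=Q^{-1}$.
For functions $f_x$ of one real variable, define
$$
 \|f_x\|_x=\int|f_x(\xi)|\,e^{-(D_x+2c)\xi^2/2}d\xi,\qquad \|f\|=\max_x\|f_x\|_x,\qquad
 \Xi_Y[f]=\Big\langle\prod_{x\in Y}(1+f_x(\xi_x))\Big\rangle_0 .
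$$
We claim that there is $\ep_0>0$ such that $\Xi_\La[f]\ne0$ whenever $\|f\|\le2\ep_0$.

By (\ref{stab}), $\|1-4cQ/M^2\|^2\le1-(4c/M)^2$.
Since $Q$ couples only nearest neighbors, the Neumann series shows that $R$ decays exponentially. Thus $\sum_{x'}|R_{xx'}|\le C$.
With $P=D+4c$, we also have
\beq
 \re R\ge4c/M^2,\qquad \big\|P^{1/2}RP^{1/2}-\tfrac12\big\|\le\tfrac12 .
 \label{convex}
\eeq
The first inequality follows from $\re R=R^*(\re Q)R$. The second is equivalent to $\re R^{-1}\ge P$.
Both are preserved by taking principal submatrices, by deleting the entries between different blocks of a partition, and by convex combination.

The forest formula \cite{bk,ar} states that $\bra\prod_{x\in Y}f_x\ket_0$ is the sum, over partitions of $Y$, of the product over the blocks $X$ of
\beq
 \zeta(X)=\sum_{{\cal T}}\prod_{xx'\in{\cal T}}R_{xx'}\int_{[0,1]^{\cal T}}d\sigma\int_{{\mathbb R}^X}d\xi\,
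 \prod_{x\in X}f_x(\xi_x)\Big(\prod_{x\in X}\partial_{\xi_x}^{\ell_x}\Big)p_\sigma(\xi).
\eeq
Here ${\cal T}$ runs over the trees on $X$, and $\ell_x$ is the degree of $x$ in ${\cal T}$.
The Gaussian density $p_\sigma$ has covariance $R_{xx'}$ multiplied by the smallest $\sigma$ on the path from $x$ to $x'$, with the diagonal unchanged.
This matrix is a convex combination of block-diagonal restrictions of $R$, so it obeys (\ref{convex}).
Its inverse thus has norm at most $M^2/4c$ and real part at least $P$. For real $\xi$ and complex $|z_x|\le1$, it follows that
$$
 |p_\sigma(\xi+z)|\le C^{|X|}\exp\Big(-\frac12\sum_{x\in X}(D_x+2c)\xi_x^2\Big).
$$
Cauchy's estimate gives
$|\zeta(X)|\le(C\|f\|)^{|X|}\sum_{\cal T}\prod_{xx'\in{\cal T}}|R_{xx'}|\prod_x\ell_x!$.
On $k\ge2$ labeled points there are $(k-2)!/\prod_x(\ell_x-1)!$ trees with given degrees.
There are at most $4^k$ degree sequences, and each has $\prod_x\ell_x\le2^k$.
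Summing over the positions of the points, we obtain
$$
 \sum_{X\ni x,\ |X|=k}|\zeta(X)|\le(C\|f\|)^k .
$$
Choose $\ep_0$ so that $\sum_{X\ni x}2^{|X|}|\zeta(X)|\le1$ for $\|f\|\le2\ep_0$.
As usual for polymer systems \cite{gk}, the identity
$$
 \Xi_Y=\Xi_{Y\setminus x}+\sum_{X:\,x\in X\subset Y}\zeta(X)\,\Xi_{Y\setminus X}
$$
yields $|\Xi_Y|\ge\frac12|\Xi_{Y\setminus x}|>0$ by induction on $|Y|$. Indeed, the induction hypothesis gives
$|\Xi_{Y\setminus X}|\le2^{|X|-1}|\Xi_{Y\setminus x}|$. This proves the claim.

Now $\Xi_\La$ is affine in each $f_x$, and an affine function without zeros in the unit disk is bounded there by twice its modulus at the center.
Apply this to $f_x+z_x\ep_0\psi_x/\|\psi_x\|_x$, for one site $x\in X_0$ after another, and take the coefficient of $\prod_xz_x$.
For $\|f\|\le\ep_0$ we get
\beq
 |\Phi[f,\psi]|\le\prod_{x\in X_0}\frac{2\|\psi_x\|_x}{\ep_0},\qquad
 \Phi[f,\psi]\equiv\frac{\big\langle\prod_{x\in X_0}\psi_x\prod_{x\notin X_0}(1+f_x)\big\rangle_0}{\Xi_\La[f]} .
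 \label{Phi}
\eeq
By Cauchy's estimate, $\Phi$ is also Lipschitz for $\|f\|\le\ep_0/2$ and bounded $\psi$.

\medskip\noindent{\it Remainder.}
The thermal average of $\prod_{x\in X_0}\xi_x^{j_x}$ is $\Phi[f,\psi]$ with $f_x=e^{-V_x}-1$ and $\psi_x=\xi^{j_x}e^{-V_x}$.
For $k\ge1$, $0\le j\le p$ and $0\le\rho\le\min(\rho_1,k^{-1/2})$, we have
\beq
 \frac1{k!}\big\|\xi^j\partial_\rho^ke^{-V_x}\big\|_x\le(C\sqrt k)^k .
 \label{der}
\eeq
To see this, put $L=|\xi|+\sqrt k$ and use Cauchy's estimate on the circle of radius $r=k^{3/2}/L^4$ about $\rho$.
On this circle, $V_x$ changes by at most $C(rL^3+\rho rL^4+r^2L^4)\le3Ck$.
By (\ref{stab}), the left-hand side of (\ref{der}) is then at most
$C^kk^{-3k/2}\int L^{4k+p}e^{-c\xi^2/2}d\xi$, which gives the bound.

The case $k=1$ shows that $\|f\|\le\ep_0/2$ for $\rho\le\rho_0$, with some $0<\rho_0\le\rho_1$.
In this range $Z\ne0$ and $\Phi$ is bounded.
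Given $N\ge1$, replace $f$ and $\psi$ by their Taylor polynomials in $\rho$ of degree $N-1$.
Put $r_N=c_1/\sqrt N$ with $c_1$ small.
By (\ref{der}), these polynomials stay in the Lipschitz domain of $\Phi$ for complex $|\rho|\le r_N$.
Inserting them in $\Phi$ gives a bounded holomorphic function on that disk.
Its Taylor coefficients obey $|\Phi_k|\le Cr_N^{-k}$, and those with $k<N$ do not depend on $N$.
For $0\le\rho\le r_N/2$, the replacement changes $\Phi$ by at most $C(C\sqrt N\rho)^N$. Hence
$$
 \Big|\Phi-\sum_{k<N}\Phi_k\rho^k\Big|\le C\,(C\sqrt N\rho)^N .
$$
For $r_N/2\le\rho\le\rho_0$, the same inequality follows directly from the bounds on $\Phi$ and $\Phi_k$.

Estimates of this form are preserved by finite sums and products.
Let $T_0=\rho_0^2$ and $\lambda=T^{1/2}$.
We conclude that $g$ is holomorphic for $\re T>0$, $|T|<T_0$, $s\in\Sigma_\de$, and that
\beq
 \Big|g(T,s)-\sum_{k<N}\lambda^kg_k(s)\Big|\le C^{N+1}\sqrt{N!}\,|\lambda|^N\omega(s)^p,\qquad
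 |g_N(s)|\le C^{N+1}\sqrt{N!}\,\omega(s)^p
 \label{gev}
\eeq
for all $N\ge0$.
The $g_k$ are the coefficients of the ordinary saddle-point expansion.
By Wick's theorem they are polynomials in $a(s)$ and in the entries of $(K+3a^2)^{-1}$.
Thus they are independent of $\theta$ and holomorphic in $s$.

\section{Disorder average}
\label{sec-da}

For nonreal $w$, the absolute value of the weight in $\E_w$ has an integral that grows exponentially with $|\La|$.
To avoid this loss, we represent $\E_w$ by a positive measure.
For one site it is supported on two horizontal lines, as in Refs.~\cite{sal,sw}.
What we need is that the lines can be kept fixed as $\arg w$ approaches $\pm\pi/2$.

Consider one variable $s$ and put $\eta=\de/4$.
The function $z(s)=\tanh(\pi s/4\eta)$ maps the strip $|\im s|<\eta$ onto the unit disk. For $|\im s|\le\eta/2$,
$$
 \sum_{k\ge1}|z(s)|^k\le C|s|e^{C|s|}.
$$
Let $\theta=\arg w$ with $|\theta|<\pi/2$. We deform the real axis to
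$$
 s(r)=r+i\,{\rm sgn}(r)\min(|r|,\eta/2)\tan(\theta/2),\qquad r\in{\mathbb R}.
$$
For $0\le r\le\eta/2$, the quantity $|w|\,\re(s^2/w)$ equals $|s|^2$.
For $r\ge\eta/2$ it is a convex function of $r$ with initial slope $\eta$.
By symmetry, it is at least $|r|\min(|r|,\eta/2)$ for all $r$.
The moments $\mu_k=\E_w\,z^k$ therefore satisfy
\beq
 \sum_{k\ge1}|\mu_k|\le\frac C{|w|^{1/2}}\int|r|\exp\Big(C|r|-\frac{|r|\min(|r|,\eta/2)}{2|w|}\Big)dr\le\frac12
 \label{mu}
\eeq
for $|w|<w_0$, where $w_0>0$ does not depend on $\theta$. Consequently
\beq
 d\pi_w=\Big(1+2\,\re\sum_{k\ge1}\mu_ke^{-ik\vartheta}\Big)\frac{d\vartheta}{2\pi}
\eeq
is a probability measure on the circle $z=e^{i\vartheta}$, that is, on the lines $\im s=\pm\eta$.
It is dominated by $d\vartheta/\pi$, so its tails in $s$ are exponentially small, uniformly in $w$.

Suppose that $\psi(s)$ is holomorphic and polynomially bounded for $|\im s|<2\eta$.
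As a function of $z$ it grows at most like a power of a logarithm at $z=\pm1$, so it belongs to the Hardy space $H^2$.
Its Taylor coefficients $\psi_k$ are then bounded and equal its Fourier coefficients on the circle, and its negative Fourier coefficients vanish.
Termwise integration along $s(r)$ is justified by (\ref{mu}), and gives
$$
 \E_w\psi=\psi_0+\sum_{k\ge1}\psi_k\mu_k=\int\psi\,d\pi_w .
$$
We apply this identity to each variable $s_x$ in turn.
Since the row sums of $K^{-1}$ are at most one, Minkowski's inequality bounds the integral of $\omega^p$ with respect to $\prod_xd\pi_w(s_x)$ independently of $\La$.
Thus, for $\psi$ holomorphic on $\Sigma_{\de/2}$,
\beq
 |\E_w\psi|\le C\sup_{\Sigma_{\de/2}}\frac{|\psi|}{\omega^p}\qquad(\re w>0,\ |w|<w_0).
 \label{pos}
\eeq

Next, $\partial_w\E_w\psi=\E_w{\cal L}\psi$ with ${\cal L}=\frac12\sum_x\partial_{s_x}^2$.
The operator $2{\cal L}$ is the average of $(\sum_xe_x\partial_{s_x})^2$ over independent signs $e_x=\pm1$.
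Write each factor of ${\cal L}^m$ in this way and use Cauchy's estimate with radius $\de/2m$ in each of the $m$ directions. This gives
$$
 |{\cal L}^m\psi(s)|\le(2m/\de)^{2m}\sup_{\|s'-s\|_\infty\le\de/2}|\psi(s')| ,
$$
with no factor depending on $\La$.
In this supremum $\omega(s')\le C\omega(s)$. Taylor's formula on the segment from $0$ to $w$, together with (\ref{pos}), now yields
\beq
 \Big|\E_w\psi-\sum_{j<m}\frac{w^j}{j!}{\cal L}^j\psi(0)\Big|
 \le C^{m+1}m!\,|w|^m\sup_{\Sigma_\de}\frac{|\psi|}{\omega^p}.
 \label{gevw}
\eeq

Insert (\ref{gev}) in (\ref{Fg}), noting that $w=\De\lambda^2/t_0$.
We bound the remainder by (\ref{pos}), and expand each $\E_wg_k$ by (\ref{gevw}) with $m=\lceil(N-k)/2\rceil$.
From now on, constants may also depend on $t_0$ and $\De$.
Since $\sqrt{k!}\,m!\le C^N\sqrt{N!}$, the function $\E_wg$ has an expansion in $\lambda$ whose remainder at order $N$ is at most $C^{N+1}\sqrt{N!}\,|\lambda|^N$.
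By uniqueness of asymptotic expansions for real $u\downarrow0$, this expansion is $(u/t_0)^{p/2}\sum_ka_k^\La u^k$.
Replacing $N$ by $p+2N$, we arrive at
\beq
 \Big|F_\La(t_0-bu,u)-\sum_{k<N}a_k^\La u^k\Big|\le C^{N+1}N!\,|u|^N\qquad(N\ge0),
 \label{main}
\eeq
uniformly in $\La$, on the half disk
\beq
 \re u>0,\qquad |u|<u_0\equiv\min\big(T_0t_0^2,\ w_0t_0^3/\De\big).
 \label{half}
\eeq

We use the Nevanlinna--Sokal theorem \cite{sok} in the following form.
Suppose that a function is holomorphic in the disk $\re(1/u)>1/u_0$ and obeys a bound of the form (\ref{main}) there.
Then its Borel transform converges near the origin, continues analytically to a neighborhood of $[0,\infty)$, and is $O(e^{\tau/u_0})$ on that half line.
Moreover, the function equals its Borel integral in the disk.

This disk lies inside (\ref{half}). By (\ref{main}) with $N=0$, the $F_\La$ form a normal family on (\ref{half}).
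Every subsequential limit obeys (\ref{main}) with the coefficients $a_k$, and hence is given by (\ref{borel}).
All such limits coincide, so $F_\La$ converges on (\ref{half}). This proves (b).

\section{Renormalization Group}
\label{sec-rg}

To leave the weak-coupling region, we start from a large mass $t$ and lower it in steps.
Lowering $t$ is a Gaussian convolution of $Z$ in $h$, so $\log Z$ evolves by Polchinski's equation \cite{pol}.
The flow is controlled by the inequality
\beq
 0\le\bra\phi_x;\phi_{x'}\ket_{H[\phi;h]}\le\bra\phi_x\phi_{x'}\ket_{H[\phi;0]},
 \label{dss}
\eeq
valid for all real $t$ and $h$ and all $u>0$, where the semicolon denotes the connected part.
The lower bound is the FKG inequality. The upper bound is due to Ding, Song and Sun \cite{dss}.
Bauerschmidt and Dagallier \cite{bad} state it for the $\phi^4$ model and combine it with Polchinski's equation to prove log-Sobolev inequalities.
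We use the same combination to locate complex zeros.
For Ising spins, analyticity in the high-temperature phase follows from the strong spatial mixing of Ref.~\cite{dss} and the theory of Dobrushin and Shlosman \cite{ds}.
The argument below handles unbounded spins.

\medskip\noindent{\it Flow of a zero-free strip.}
Let $Z(h)=\int e^{(h,\phi)}d\mu(\phi)$, where $\mu$ is a complex measure with $\int e^{C(\phi,\phi)}d|\mu|<\infty$ for all $C$. Put $m_x=\partial_{h_x}\log Z$.
Suppose that
\beq
 Z\ne0\quad\mbox{and}\quad\max_{x}|\im m_x|\le v\qquad\mbox{on }\prod_{x}\{|\im h_x|<\de_x\}.
 \label{type}
\eeq
Let $e$ be the indicator vector of a set $X\subset\La$, and let $q>0$. We prove the following statement.

\smallskip
{\em After $\mu$ is multiplied by $\exp[q(e,\phi)^2/2]$, condition (\ref{type}) holds with the same $v$ and with $\de_x$ replaced by $\de_x-|X|vq$ for $x\in X$, provided that these numbers are positive.}
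\smallskip

As in de Bruijn's work on zeros of Fourier integrals \cite{db}, we approximate the Gaussian factor by finite differences.
Put $Z_\pm=Z(h\pm\ep e)$ and $Z'=(Z_++Z_-)/2$, with $\ep>0$ small.
By (\ref{type}), $Z_+/Z_-=re^{i\alpha}$ with $r>0$ and $|\alpha|\le2\ep|X|v<\pi/2$. Hence $Z'\ne0$.

Let $f$ be one of the functions $v+im_{x'}$ or $v-im_{x'}$, $x'\in\La$, so that $\re f\ge0$. Put $f_\pm=f(h\pm\ep e)$.
The map $h_x\mapsto\exp(\pi h_x/2\de_x)$ sends each strip onto the right half plane.
The Schwarz--Pick lemma on a product of half planes then gives
$$
 |f_+-f_-|\le2S\sqrt{\re f_+\,\re f_-},\qquad
 S=\max_{x\in X}\frac{\sinh(\pi\ep/2\de_x)}{\cos(\pi\,\im h_x/2\de_x)} .
$$
The corresponding function for $Z'$ is $f'=(Z_+f_++Z_-f_-)/(Z_++Z_-)$, and
\begin{align*}
 |1+re^{i\alpha}|^2\,\re f'
 &=(r^2+r\cos\alpha)\,\re f_++(1+r\cos\alpha)\,\re f_--r\sin\alpha\ \im(f_+-f_-)\\
 &\ge2r\sqrt{\re f_+\,\re f_-}\ \big(1+\cos\alpha-S|\sin\alpha|\big).
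\end{align*}
This is nonnegative when $S\tan(\ep|X|v)\le1$.
That condition holds once each $\de_x$, $x\in X$, is reduced by $|X|v\ep^2(1+O(\ep^2))$.
Repeat the step $N$ times with $\ep^2=q/N$.
The measure is multiplied by $\cosh^N[\ep(e,\phi)]$, which converges to $\exp[q(e,\phi)^2/2]$ and is dominated by it.
The limiting partition function is not identically zero, so Hurwitz's theorem proves the statement.

We say that $Z$ is of type $(\de,v)$ if (\ref{type}) holds with all $\de_x=\de$. In this section $\de$ is a variable.
Applying the statement once at every site, we obtain for the model (\ref{H})
\beq
 Z(t,\cdot)\mbox{ is of type }(\de,v)\ \Longrightarrow\ Z(t-q,\cdot)\mbox{ is of type }(\de-vq,v),
 \label{flow}
\eeq
also for complex $t$.

Now fix $t_*$ and $I=[u_1,u_2]\subset(0,\infty)$ with $\chi_*\equiv\chi(t_*,u_1)<\infty$.
Call a real number $t'$ {\em regular} if there are $\eta,\de,v>0$ such that $Z(t,\cdot)$ is of type $(\de,v)$ for all complex $|t-t'|<\eta$, all $u\in I$ and all $\La$.

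\medskip\noindent{\it Initial condition.}
Every sufficiently large $t'$ is regular. To show this, consider first the single-site weight
$$
 \exp\big[-(M_0+z)\phi^2/2-u\phi^4/4+(h^0+ik)\phi\big],
$$
with $h^0$ and $k$ real, $z$ complex and $M_0\ge\sqrt{u_2}$.
Let $a$ minimize the potential at $z=k=0$, and put $\phi=a+\sigma\xi$ with $\sigma=(M_0+ua^2)^{-1/2}$.
That potential, measured from its minimum, lies between $\xi^2/2$ and $2\xi^2+\xi^4$.
The corresponding probability density of $\xi$ is thus at most $Ce^{-\xi^2/2}$.
Up to a constant, the remaining factor is $\exp[(ik-za)\sigma\xi-z\sigma^2\xi^2/2]$.
We have $\sigma\le M_0^{-1/2}$ and $|a|\sigma\le u^{-1/2}$.
Hence the average of this factor differs from one by less than $1/2$ when $|k|<c_2\sqrt{M_0}$ and $|z|<c_2\sqrt{u_1}$, and then $|\im\bra\phi\ket|\le C\sigma$.
The single-site integral is therefore of type $(c_2\sqrt{M_0},C/\sqrt{M_0})$, with absolute constants $c_2$ and $C$.

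If $\deg x$ is the number of neighbors of $x$ in $\La$, then
$$
 -\frac12\big(\phi,(-\nabla^2+t)\phi\big)
 =-\frac12\sum_x(t+2d+\deg x)\,\phi_x^2+\frac12\sum_{{\rm bonds}\ xx'}(\phi_x+\phi_{x'})^2 .
$$
Without the last sum, $Z$ is a product of single-site integrals, and it is of type $(c_2\sqrt{t'},C/\sqrt{t'})$ for $|t-t'|<c_2\sqrt{u_1}$.
We insert the bonds one at a time, using the statement above with $|X|=2$ and $q=1$.
Each $\de_x$ decreases by at most $4dC/\sqrt{t'}$, which is less than $c_2\sqrt{t'}$ for large $t'$.

\medskip\noindent{\it Iteration.}
Suppose that $t'\ge t_*$ is regular, with constants $\eta,\de,v$.
A holomorphic function on the unit disk with imaginary part bounded by $v$ has all its nonconstant Taylor coefficients bounded by $2v$.
In particular, $|\partial_tm_x(t',h^0)|\le2v/\eta$ for real $h^0$.
Let $0<\gamma\le1/2$, let $|t-t'|<\gamma^2\eta$, and let $k$ be real with $\|k\|_\infty<\gamma\de$.
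The function
$$
 z\mapsto m_x\big(t'+z(t-t'),\,h^0+izk\big)
$$
is holomorphic for $|z|<1/\gamma$, with imaginary part bounded by $v$, and it is real at $z=0$.
By (\ref{dss}), its linear coefficient is bounded by $2v\gamma^2+\chi_*\gamma\de$.
The moduli of the higher coefficients sum to at most $4v\gamma^2$.
Setting $z=1$ and choosing $\gamma\le\chi_*\de/6v$, we see that $Z(t,\cdot)$ is of type $(\gamma\de,2\chi_*\gamma\de)$.
By (\ref{flow}), $t'-q$ is regular for all $0\le q\le1/4\chi_*$.
The step length does not depend on $\eta$, $\de$ or $v$. Hence every $t'\ge t_*$ is regular.

For such $t'$ and real $h$, the same coefficient bound gives
$|m_x(t,h+k)-m_x(t',h)|\le2v$ for complex $t$ and $k$ with $|t-t'|<\eta/2$ and $\|k\|_\infty<\de/2$.
If $k$ is supported in $X_0$, integration along the segment from $0$ to $k$ shows that, at mass $t$,
$$
 \Big|\big\langle\exp\big(k,\phi-m(t',h)\big)\big\rangle_{H[\phi;h]}\Big|\le e^{v\de|X_0|}.
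$$
Cauchy's estimate then bounds the moments of $\phi-m(t',h)$ on $X_0$.
Integrating (\ref{dss}) from $h=0$ gives
$|m_x(t',h)|\le\sum_{x'}\bra\phi_x\phi_{x'}\ket_{H[\phi;0]}|h_{x'}|$.
The weights in this sum add up to at most $\chi_*$, so its disorder moments are bounded independently of $\La$.
Thus, for any $t_1>t_*$, the function $F_\La(\cdot,u)$ is holomorphic and bounded on a connected complex neighborhood $U$ of $[t_*,t_1]$, uniformly in $\La$ and $u\in I$.

\medskip\noindent{\it Analyticity in the coupling.}
We pass from $t$ to $u$ by the Bernstein--Siciak argument for separately analytic functions \cite{sic}.
For $b=0$ and $t_0\ge1$, the constants $T_0$ and $w_0$ in (\ref{half}) do not depend on $t_0$.
The same is true of $C$ in the bound $|F_\La|\le C(t_0/|u|)^{p/2}$, which follows from (\ref{Fg}), (\ref{gev}) and (\ref{pos}).
Take $t_1$ so large that, for every $t_0\in E=[t_1-1,t_1]$, the half disk (\ref{half}) contains a fixed closed ellipse with foci $u_1$ and $u_2$.

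Expand $F_\La(t,\cdot)$ in the Chebyshev polynomials of $I$.
The coefficients $F_{\La,k}(t)$ are holomorphic on $U$.
They satisfy $|F_{\La,k}|\le C$ on $U$, and $|F_{\La,k}|\le Ce^{-c_3k}$ on $E$ with some $c_3>0$.
The two-constants theorem gives
$$
 |F_{\La,k}(t)|\le Ce^{-c_3\varpi(t)k},
$$
where $\varpi>0$ is the harmonic measure of $E$ in $U\setminus E$, extended by one on $E$.
The Chebyshev series therefore converges and is bounded, uniformly in $\La$, on a complex neighborhood of $[t_*,t_1]\times I$.
By Sec.~\ref{sec-da}, $F_\La$ converges on $E\times I$, which is a set of uniqueness.
Vitali's theorem gives convergence to a holomorphic function on the whole neighborhood.
Every point of $\cD$ is interior to such a rectangle, so (a) follows.

\medskip\noindent{\it Summation.}
The last step is a classical argument of M.~Riesz \cite{riesz}.
Put ${\cal F}(z)=\int_0^\infty e^{-z\tau}B(\tau)d\tau$.
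By (b), ${\cal F}(z)=z^{-1}F(t_0-b/z,1/z)$ for large $z$.
By (a) and the hypothesis of (c), ${\cal F}$ extends to a bounded holomorphic function on a half strip $\re z>1/u-\eta$, $|\im z|<\eta$.
Hankel's formula reads
$$
 \frac1{\Gamma(1+\ep\tau)}=\frac1{2\pi i}\int e^{\zeta}\zeta^{-1-\ep\tau}d\zeta ,
$$
where the contour runs from $-\infty$ to $-1$, around the unit circle, and back.
On it, $\re\log\zeta\ge0$ and $|\im\log\zeta|\le\pi$. For large real $z$, Fubini's theorem gives
\beq
 \int_0^\infty\frac{e^{-z\tau}B(\tau)}{\Gamma(1+\ep\tau)}\,d\tau
 =\frac1{2\pi i}\int e^\zeta\,{\cal F}(z+\ep\log\zeta)\,\frac{d\zeta}\zeta .
\eeq
The left-hand side is entire in $z$. The right-hand side is holomorphic near $[1/u,\infty)$ when $\pi\ep<\eta$.
The identity thus holds at $z=1/u$, and dominated convergence as $\ep\downarrow0$ gives (\ref{ml}).

Finally, let $(t,u)\in\cD$. Take $t_0>\max(t,0)$ and $b=(t_0-t)/u$.
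The segment in (c) consists of the points $(t+(1-r)(t_0-t),\,ru)$ with $0<r\le1$.
Since $\cD$ is open and is preserved by increasing $t$, there is $r_0<1$, independent of $t_0$, such that these points lie in $\cD$ for $r\ge r_0$.
For $r\le r_0$ their first coordinate is positive if $t_0$ is large enough.
This completes the proof of (c).

\section{Example}

Take $b=0$ and consider $\E\bra\phi_0^2\ket$. With
$$
 I_j=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\Big(t_0+\sum_{i=1}^d(2-2\cos k_i)\Big)^{-j},
$$
the first two constant terms are
\beq
 a_0=I_1+\De I_2,\qquad a_1=-3(I_1+\De I_2)(I_2+2\De I_3).
\eeq
Every graph of order $k$ has the sign $(-1)^k$, so discarding graphs gives a lower bound on $|a_k|$.
Keep only the graphs without $\De$, with all vertices at the origin, in which one line passes through all $k$ vertices.
There are $k!$ orderings of the vertices on that line, and $(2k-1)!!\ge k!$ pairings of the remaining legs.
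Each pairing has the weight $I_1^{2k+1}/(4^kk!)$. Together with (\ref{main}), this gives
\beq
 4^{-k}I_1^{2k+1}\,k!\le|a_k|\le C^{k+1}k! .
\eeq
The replica series thus diverges for every $u>0$.
Nevertheless, (\ref{ml}) reconstructs $\E\bra\phi_0^2\ket$ from it for every $u>0$ and every $\De>0$.

As a second example, let $u\to0$ and $\De\to\infty$ with $\De u$ fixed, so that $T=0$ and $w$ is the only coupling.
In the rescaled variables, the quantity of interest is
\beq
 \E_wg_0=\E_w\prod_jA_j[a(s)],\qquad Ka+a^3=s,
\eeq
a correlation function of the ground state.
Its series in $w$ consists of tree graphs with the fields paired, which is the lattice form of the Parisi--Sourlas expansion \cite{ps}.
The coefficients converge as $\La\to\Zd$ for the same reason as the $a_k^\La$.
Equation (\ref{gevw}) with $\psi=g_0$ proves Borel summability in infinite volume.

For real $w'>0$, write $\E_wg_0=\E_{w-w'}\tilde g$ with $\tilde g(s)=\E_{w'}\,g_0(s+\cdot)$.
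Since $|\tilde g|\le C(w')\,\omega^p$, the estimate (\ref{pos}) bounds $\E_wg_0$ uniformly in $\La$ for $\re w>w'$ and $|w-w'|<w_0$.
These half disks cover the positive axis.
Vitali's theorem and the summation argument above then show that the analogue of (\ref{ml}) gives the ground-state correlations for all $w>0$.

\section{Summary and Discussion}

For the random-field $\phi^4$ model on $\Zd$, we have proved that the constant terms in $n$ of the replicated perturbation series determine the quenched correlation functions exactly.
The finite-order identity of Ref.~\cite{ms} thereby becomes the identity (\ref{ml}) between functions.
It holds in the thermodynamic limit, for arbitrary disorder strength, throughout the high-temperature phase of the pure model.
In that region no nonperturbative term has to be added to the summed series.

The theorem is proved at fixed lattice spacing, and it does not cover a Gaussian random mass, for which ordinary Borel summation already fails on one site \cite{bray,mck}.
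It also stops at the critical line of the pure model, where (\ref{dss}) no longer bounds the susceptibility.
It therefore does not decide whether dimensional reduction holds at the random-field critical point \cite{ps,bd}.
Whether the replica series determines the quenched averages below the pure critical temperature is not settled by our argument.

\end{document}
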